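# The Brodsky–Lepage limit at fixed photon virtuality and the η- and η′-pole contributions to the anomalous magnetic moment of the muon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The η and η′ poles in hadronic light-by-light scattering depend on transition form factors (TFFs) at two nonzero photon virtualities, where data are scarce. QCD factorization requires the Brodsky–Lepage limit in one virtuality to be independent of the other. We show that the dispersive representation behind the current reference values violates this condition for every choice of its fit parameters. We construct a closed-form representation that obeys it for a given singly-virtual TFF and reproduces the light-cone expansion through the first power correction. Its matching scale is fixed by $e^+e^-\to\eta\pi^+\pi^-$ data. We find $a_\mu^{\eta\text{-pole}}=16.0(7)\times10^{-11}$ and $a_\mu^{\eta'\text{-pole}}=14.3(6)\times10^{-11}$, compared with the previous $14.7(9)\times10^{-11}$ and $13.5(7)\times10^{-11}$. The new constraint accounts for most of the shifts, and the estimated doubly-virtual uncertainty drops from about $0.5\times10^{-11}$ to $0.3\times10^{-11}$ per meson.

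---

*Introduction*—The Fermilab experiment has determined the muon anomaly $a_\mu$ to 127 ppb [1]. A Standard-Model prediction of similar quality [2] needs accurate control of hadronic light-by-light (HLbL) scattering, whose largest part comes from the $\pi^0$, $\eta$, and $\eta'$ poles. For the last two, Ref. [2] adopts the dispersive results of Holz, Hoferichter, Hoid, and Kubis [3,4],

$$a_\mu^{\eta\text{-pole}}=14.72(87),\qquad a_\mu^{\eta'\text{-pole}}=13.50(72).\tag{1}$$

All values of $a_\mu$ are given in units of $10^{-11}$. Their analysis extends a construction for the $\pi^0$ [5]. Other evaluations use rational approximants [6], resonance chiral theory [7], lattice QCD [8], functional methods [9], or holography [10].

The representation of Refs. [3–5] has the correct limits when both photon virtualities are large, and when one is large and the other vanishes. QCD also fixes the limit in which one is large and the other stays at a hadronic scale [11]. This constraint is equivalent to the known suppression of vector–pseudoscalar form factors [12], and it is built into light-cone sum rules [13]. Holographic models satisfy it through an infinite tower of vector mesons [10,14], but they also dictate the singly-virtual TFF. The interpolation of Ref. [15] follows the light-cone limit without using vector-meson singularities, and Ref. [7] notes that its own form cannot cover all ratios of virtualities.

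In this Letter we impose the constraint on a representation that has vector-meson singularities and takes the singly-virtual TFF as input. To our knowledge this has not been done before. The constraint fixes the region of the double-spectral density in which one mass is low and the other high, and this region turns out to matter at the precision of Eq. (1).

*Outline of the calculation*—For $P=\eta,\eta'$ we write $F(t_1,t_2)=F_{P\gamma^*\gamma^*}(-t_1,-t_2)$, normalized as in Ref. [3], and define

$$F_0=F(0,0),\qquad f(t)=\frac{F(t,0)}{F_0},\qquad \lambda=\lim_{t\to\infty}tf(t),\qquad \bar F=\lambda F_0 .$$

We also use $p_a(t)=a/(a+t)$, $k_x(t)=t/(x+t)^2$, and $(g\otimes h)(t_1,t_2)=g(t_1)h(t_2)$.

For asymptotic distribution amplitudes the light-cone expansion is [11,13]

$$F=\frac{\bar F}{3}\int_0^1 du\left[\frac{6u\bar u}{t_u}-\Big(\frac{80}{3}\delta^2+6M_P^2\Big)\frac{u^2\bar u^2}{t_u^2}+\dots\right],\tag{2}$$

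with $\bar u=1-u$, $t_u=ut_1+\bar ut_2$, and $\delta^2\simeq0.2\,\text{GeV}^2$ [16]. The $M_P^2$ term comes from the kinematic shift $t_u\to t_u+u\bar uM_P^2$ [17]. Further mass terms of this order [18] will be treated as an uncertainty.

For $t_1\to\infty$, collinear factorization at leading power involves $t_2$ only through $t_2/t_1$, and soft contributions are suppressed by another power of $t_1$ [11–13]. The same premise that gives the Brodsky–Lepage (BL) limit therefore gives

$$\lim_{t_1\to\infty}t_1\big[F(t_1,t_2)-F(t_1,0)\big]=0\quad\text{for every fixed }t_2 .\tag{3}$$

The representation of Ref. [3] consists of a double-spectral integral with a density $\rho(x,y)$ of bounded support, which includes the isoscalar and effective poles, and an asymptotic term $\bar F C_{s_{\rm m}}$. For vanishing meson mass,

$$C_s=\int_s^\infty dx\,k_x\otimes k_x .$$

Since $t_1k_x(t_1)$ increases to $1$, we have $t_1C_s\to1-p_s(t_2)$. Hence

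$$t_1F\to\int dx\,dy\,\frac{\rho(x,y)}{y+t_2}+\bar F\,\big[1-p_{s_{\rm m}}(t_2)\big].\tag{4}$$

By Stieltjes inversion, this is constant in $t_2$ only if its spectral measure vanishes. However, the $\omega$ term contributes $w_\omega F_0M_\omega^4/(M_\omega^2+t_2)$ with $w_\omega\neq0$. No other term has a pole at this position, with or without meson-mass corrections to $C_s$. Equation (3) therefore fails for all values of the fit parameters.

To see the size of the violation, approximate the low-energy terms by $F_0\,p_\lambda\otimes p_\lambda$. The limit (4) then falls short of $\bar F$ by the fraction $p_{s_{\rm m}}(t_2)-p_\lambda(t_2)$, whose maximum is $(\sqrt{s_{\rm m}}-\sqrt\lambda)/(\sqrt{s_{\rm m}}+\sqrt\lambda)$. With $s_{\rm m}=1.4$ and $1.5\,\text{GeV}^2$ [3] and the values of $\lambda$ found below, this is 21% for the $\eta$ and 17% for the $\eta'$. The maximum lies near $t_2=1\,\text{GeV}^2$.

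A change of basis shows what is missing. Because $p_a=\int_0^a dx\,k_x$, all the above terms can be written as

$$F=\int dx\,dy\,T(x,y)\,k_x\otimes k_y$$

with a symmetric kernel $T$. Taking the limit under the integral and using $\int_0^\infty dy\,k_y=1$, we find that Eq. (3) is the sum rule

$$\int_0^\infty dx\,T(x,y)=\bar F\quad\text{for all }y.\tag{5}$$

When it holds, multiplying out the brackets verifies the identity

$$F=\bar FC_0-\frac12\int dx\,dy\,T(x,y)\,(k_x-k_y)\otimes(k_x-k_y).\tag{6}$$

The pole term $F_0\,p_\lambda\otimes p_\lambda$ corresponds to $T=F_0$ on the square $[0,\lambda]^2$. The asymptotic term corresponds to $T=\bar F\delta(x-y)$ for $y>s_{\rm m}$. Each satisfies Eq. (5) on its own range, but for $\lambda<y<s_{\rm m}$ the integral is zero.

*η and η′ transition form factors*—We separate the isovector, $\omega$, and $\phi$ channels, $f=\sum_Vw_Vf_V$, with $f_V(0)=1$ and $tf_V\to\lambda_V$. In each channel we assume the same ingredients as Ref. [3]: the low-energy function $f_V$, one effective pole, and the quark continuum. We place the pole at the continuum threshold $s_V>\lambda_V$ and allow all symmetric products of $f_V$ and $p_{s_V}$.

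Within this class the solution is unique. Dropping the index $V$, write the channel TFF divided by $wF_0$ as

$$c_1\,f\otimes f+c_2\,(f\otimes p_s+p_s\otimes f)+c_3\,p_s\otimes p_s+\lambda C_s .$$

Reproducing $f$ at $t_2=0$ requires $c_1+c_2=1$ and $c_2+c_3=0$. The expression then equals $f\otimes f+c_3B\otimes B+\lambda C_s$ with $B=p_s-f$. Multiplied by $t_1$, it tends to

$$\lambda f(t_2)+c_3(s-\lambda)B(t_2)+\lambda[1-p_s(t_2)]=\lambda+\big[c_3(s-\lambda)-\lambda\big]B(t_2).$$

Equation (3) thus holds if and only if $c_3=\lambda/(s-\lambda)$.

To include the power correction we add the term suggested by expanding Eq. (6) in $x-y$,

$$D_s=\int_s^\infty dx\,x\,\partial_xk_x\otimes\partial_xk_x .$$

It vanishes for $t_2=0$. It also leaves Eq. (3) intact, because $|\partial_xk_x(t_1)|\le2/t_1^2$ and $\int_0^\infty dx\,x\,|\partial_xk_x(t_2)|=1$. Our representation is

$$F=F_0\sum_Vw_V\left[f_V\otimes f_V+\frac{\lambda_V}{s_V-\lambda_V}\,B_V\otimes B_V+\lambda_V\Big(C_{s_V}-\frac d2D_{s_V}\Big)\right],\tag{7}$$

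where $d=80\delta^2/27+2M_P^2/3$. We call $B_V\otimes B_V$ the mixed term.

Equation (7) reproduces both terms of Eq. (2). When both virtualities are large, its first two terms give $[\lambda^2+\lambda(s-\lambda)]/(t_1t_2)=\lambda s/(t_1t_2)$. This cancels the threshold term in $\lambda C_s=\lambda C_0-\lambda s/(t_1t_2)+\mathcal O(t^{-3})$, while $D_s=D_0+\mathcal O(t^{-4})$. Substituting $u=x/(x+t_1)$ and integrating by parts once gives

$$C_0=2\int_0^1du\,\frac{u\bar u}{t_u},\qquad D_0=6\int_0^1du\,\frac{u^2\bar u^2}{t_u^2},$$

and Eq. (2) follows. Without the mixed term, a contribution $\bar F(\lambda-s)/(t_1t_2)$ survives that Eq. (2) does not contain.

Once Eq. (3) holds, little depends on the ansatz. For $f=p_\lambda$, $d=0$, and $r=s/\lambda$, the moment that controls the correction to $a_\mu$ is

$$\int_0^\infty\frac{dt}{t}\left[\frac{F(t,t)}{F_0}-f^2(t)\right]=\frac1{r-1}\left[\frac{r+1}{r-1}\ln r-2\right]+\frac1{6r}.\tag{8}$$

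This equals $0.154$, $0.145$, and $0.137$ for $r=3,4,5$. The soft-wall model of Grigoryan and Radyushkin [14] is a sum of terms of the same form as our mixed term, with poles at $\lambda,2\lambda,3\lambda,\dots$. It gives $\sum_{n\ge1}[(2n+1)\ln(1+1/n)-2]=2-\ln2\pi=0.162$.

No kernel $T\ge0$ with this $f$, and with no singularity below $\lambda$, can exceed $1/6$. Such a kernel equals $F_0\,\theta(\lambda-x)$ for $y<\lambda$, so Eq. (6) applied to $x,y>\lambda$ gives $F-F_0f\otimes f\le\bar FC_\lambda$. In contrast to all these values, the asymptotic term alone gives only $0.07$ at $s_{\rm m}=1.4\,\text{GeV}^2$.

The scale $s_V$ can be measured. For $f_V=(1-g)p_{M_\rho^2}+g\,p_s$, the $\rho$ residue of Eq. (7) is proportional to

$$p_{M_\rho^2}\,p_s=\frac{s\,p_{M_\rho^2}-M_\rho^2\,p_s}{s-M_\rho^2}.\tag{9}$$

The $\gamma^*\to\rho\eta$ amplitude must therefore contain an excited state whose sign is opposite to that of the $\rho$. The $\rho\to\eta\gamma$ coupling is $1.59(6)\,\text{GeV}^{-1}$ [19]. With $\sqrt s=1.51\,\text{GeV}$, Eq. (9) then predicts the coefficient $-0.57\,\text{GeV}^{-1}$.

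The SND fits to $e^+e^-\to\eta\pi^+\pi^-$ [19] do require the negative sign. Their three variants give $-0.44$, $-0.56$, and $-0.45\,\text{GeV}^{-1}$, at masses of $1.50$–$1.52\,\text{GeV}$. Inverting Eq. (9) yields $s=2.3$–$2.8\,\text{GeV}^2$. The comparison is approximate, since SND normalize the $\rho$ term rather than the full amplitude to the radiative decay.

For the numerical evaluation we merge the isovector and $\omega$ channels, whose space-like shapes nearly coincide, into one light channel $\ell$. We take $s_\ell=2.4(6)\,\text{GeV}^2$ for both mesons. For the $\phi$ channel we use $f_\phi=p_{M_\phi^2}$ and $s_\phi=2.8\,\text{GeV}^2\simeq M^2_{\phi(1680)}$.

The singly-virtual input is listed in Table I. Writing $f=\Lambda^2(t)/[\Lambda^2(t)+t]$, we fix $\Lambda_0^2=\Lambda^2(0)$ from the dispersive slope. We fix $\Lambda_*^2=\Lambda^2(t_*)$ at $t_*=6\,\text{GeV}^2$ from an average over the four BaBar bins between $4$ and $10\,\text{GeV}^2$ [20]. The two values differ by at most 10%, and we interpolate with

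$$\Lambda^2(t)=\Lambda_0^2+(\Lambda_*^2-\Lambda_0^2)\,\frac{t\,(c+t_*)}{t_*\,(c+t)}.\tag{10}$$

Our central curve is the mean of $c=M_0^2/4$ and $c=4M_0^2$, where $M_0$ is the CLEO pole mass [21]. These choices span the range from the two-pion continuum to the excited vector mesons. The resulting $\lambda$ is an effective coefficient for $t\lesssim10\,\text{GeV}^2$.

**Table I.** Input and derived parameters. The weights $w_\phi$ follow from $\phi\to P\gamma$ and $\phi\to e^+e^-$ [22].

| | $\eta$ | $\eta'$ |
|---|---|---|
| $F_0$ [GeV⁻¹] [4] | 0.2736(48) | 0.3437(55) |
| $1/\Lambda_0^2$ [GeV⁻²] [3] | 1.833(41) | 1.493(32) |
| $t_*F(t_*,0)$ [GeV] [20] | 0.145(5) | 0.225(8) |
| $w_\phi$ | −0.188 | 0.155 |
| $M_0$ [GeV] [21] | 0.774 | 0.859 |
| $\Lambda_*^2$ [GeV²] | 0.581 | 0.735 |
| $\lambda$, $\lambda_\ell$ [GeV²] | 0.589, 0.660 | 0.752, 0.699 |

As a check, Eq. (7) gives $F_{\eta'}=12.8\times10^{-3}\,\text{GeV}^{-1}$ at $t_1=t_2=6.48\,\text{GeV}^2$, where BaBar measures $14.3(2.1)\times10^{-3}\,\text{GeV}^{-1}$ [23].

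We estimate four uncertainties.

(i) "norm": We vary $F_0$ at fixed $t_*F(t_*,0)$ and add the normalization error of the slope linearly.

(ii) "sv": We propagate the remaining slope error and the BaBar error. For the interpolation we add 2% of the factorized contribution, which exceeds the effect of changing $c$.

(iii) "dv": This has four parts.

- We vary $s_\ell$ within its range, and $s_\phi$ in proportion.
- We assign 100% to $d$.
- We assign 10% to the mixed terms, for line-shape effects outside our ansatz such as the $a_2$ cut of Ref. [3].
- We allow $\alpha_s$ corrections and non-asymptotic distribution amplitudes to change the ratio of the diagonal and BL limits by 10%.

For the last item we add a multiple of $\int_s^\infty dx\,x^2\,\partial_xk_x\otimes\partial_xk_x$, which also respects Eq. (3). On the diagonal it behaves as $2/(15t)$ and has $dt/t$ integral $1/(5s)$, against $1/(3t)$ and $1/(6s)$ for $C_s$. A 10% change of the limit therefore changes the continuum contribution by about 30%.

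(iv) "num": We assign $0.1$ to the approximations in the integration.

*Results for $a_\mu$*—In the master formula of Ref. [24] the pole contribution involves two kernels, $T_1$ and $T_2$. The first is suppressed by an extra power of $m_\mu^2$ at large momenta. Expanding the arctangent in $T_2$ in Chebyshev polynomials $U_n$ gives $T_2=-8m_\mu^2(1-\tau^2)K/(t_1t_2t_3)$, with

$$K=\xi_1\xi_2\left[2+\xi_2+\Big(2-\frac{t_2}{m_\mu^2}\Big)\sum_{n\ge1}\frac{z^nU_n(\tau)}{n+1}\right].$$

Here $t_3=t_1+t_2+2\tau\sqrt{t_1t_2}$, $t_i=m_\mu^2\xi_i^2/(1-\xi_i)$ for $i=1,2$, and $z^2=(1-\xi_1)(1-\xi_2)$.

We drop $T_1$ and the terms with $n\ge2$, and give the small $n=1$ term the same mass dependence as the leading one. With $h=\xi_2(2+\xi_2)/3$ and $N=2\alpha^3m_\mu^2F_0^2/(3\pi)$, this gives

$$a_\mu^{P\text{-pole}}\simeq N\int_0^\infty dt_2\,\frac{h\,f(t_2)}{t_2+M_P^2}\,A[F/F_0](t_2),\tag{11}$$

$$A[G]=\int_0^\infty dt_1\,\xi_1\left\langle(1-\tau^2)\Big(3-\tau\sqrt{t_2/t_1}\Big)\frac{G(t_1,t_3)}{t_3}\right\rangle,$$

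where $\langle\cdots\rangle=\frac2\pi\int_{-1}^1 d\tau\sqrt{1-\tau^2}\,(\cdots)$. Orthogonality of the $U_n$ gives the angular average for a pole,

$$\left\langle\frac{(1-\tau^2)\big(3-\tau\sqrt{t_2/t_1}\big)}{t_3+a}\right\rangle=\frac1Z\left[\frac94+\frac{t_2}{4Z}-\frac{t_1t_2}{Z^2}\Big(\frac34+\frac{t_2}{8Z}\Big)\right],\tag{12}$$

where $Z$ is the larger root of $Z^2-(t_1+t_2+a)Z+t_1t_2=0$.

We evaluated the remaining integrals by hand, using the trapezoidal rule in $\ln t_i$ on the nodes $M_0^2\,4^k$. We included the Euler–Maclaurin correction for the jump of the third derivative at $t_1=t_2$. Table II lists the intermediate values.

**Table II.** Weights $W=h\,t_2\,p(t_2)/(t_2+M_P^2)$ and inner integrals $A[G]$ at $t_2=M_0^2\,4^k$. Here $p=p_{M_0^2}$, $g_0=M_0^2k_{M_0^2}$, $g_-=p-p_{M_0^2/4}$, $g_+=p_{4M_0^2}-p$, and $\{g,p\}=g\otimes p+p\otimes g$. The last four rows are for the $\eta$; for the $\eta'$ they are about 1% larger. Nodes outside the table add about 0.2%.

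| $k$ | −4 | −3 | −2 | −1 | 0 | 1 | 2 |
|---|---|---|---|---|---|---|---|
| $W_\eta$ | 0.0022 | 0.0151 | 0.0787 | 0.2436 | 0.3251 | 0.1767 | 0.0569 |
| $W_{\eta'}$ | 0.0010 | 0.0067 | 0.0354 | 0.1244 | 0.2185 | 0.1518 | 0.0545 |
| $p\otimes p$, $\eta$ | 7.48 | 6.42 | 4.71 | 2.73 | 1.061 | 0.235 | 0.030 |
| $p\otimes p$, $\eta'$ | 7.90 | 6.62 | 4.82 | 2.77 | 1.071 | 0.236 | 0.030 |
| $\{g_0,p\}$ | 2.05 | 2.02 | 1.92 | 1.61 | 0.972 | 0.312 | 0.050 |
| $\{g_-,p\}$ | 3.34 | 3.26 | 2.99 | 2.29 | 1.155 | 0.302 | 0.042 |
| $\{g_+,p\}$ | 2.25 | 2.23 | 2.15 | 1.90 | 1.319 | 0.549 | 0.112 |
| $g_+\otimes g_+$ | 0.686 | 0.684 | 0.676 | 0.646 | 0.546 | 0.322 | 0.098 |

Vector-meson dominance (VMD) tests all these approximations together. For $F=F_0\,p\otimes p$ with $F_0=0.2724$ and $0.3423\,\text{GeV}^{-1}$, the sum $N\ln4\sum_kWA$ gives $14.57$ and $12.55$. Nyffeler's integration with the full kernels gives $14.5$ and $12.5$ [25]. For the $\pi^0$ the corresponding pair is $57.2$ and $57.0$. We use the published values as the baseline and Eq. (11) only for the corrections.

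We begin with the factorized term $f\otimes f$. Under $f=p+\epsilon g$, applied at both vertices, Table II gives for $g=g_0,g_-,g_+$

$$\frac{\partial\ln a_\mu}{\partial\epsilon}=(0.855,\ 1.189,\ 1.048)_\eta,\qquad(0.927,\ 1.250,\ 1.167)_{\eta'} .$$

A change $\delta\Lambda^2/M_0^2=t/(c+t)$ corresponds to $g=\frac43g_0-\frac49g_-$ for $c=M_0^2/4$, and to $g=\frac49g_+-\frac13g_0$ for $c=4M_0^2$. Relative to VMD, Eq. (10) therefore produces

$$\delta\ln a_\mu=R\ln\frac{\Lambda_0^2}{M_0^2}+S\ln\frac{\Lambda_*^2}{\Lambda_0^2}.$$

The coefficients are $(R,S)=(0.855,\,0.44(19))$ for the $\eta$ and $(0.927,\,0.51(19))$ for the $\eta'$, where the error on $S$ reflects the choice of $c$. The shifts are $-0.052$ and $-0.043$. Rescaling to the $F_0$ of Table I gives the factorized contributions $13.89$ and $12.07$.

The other terms of Eq. (7) are collected in Table III. They include the flavor term $w_\ell w_\phi(f_\phi-f_\ell)\otimes(f_\phi-f_\ell)$, which is the difference between $\sum_Vw_Vf_V\otimes f_V$ and $f\otimes f$. We write each contribution as $\frac94NI\Phi$, where $I=\int dt\,G(t,t)/t$ and $\Phi$ is the remaining $t_2$ integral.

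For the mixed and flavor terms, the $t_2$ dependence of $A$ is the last row of Table II, rescaled by the geometric mean of the two pole positions. For $C_s$ and $D_s$, expanding Eq. (12) in $t_2$ gives the Padé forms $[1+11t_2/(45s)]^{-1}$ and $[1+128t_2/(189s)]^{-1}$.

**Table III.** Contributions to $a_\mu$. The prefactor $\frac94N$ is $15.51$ for the $\eta$ and $24.47$ for the $\eta'$.

| term | $I_\eta$ | $\Phi_\eta$ | $a_\mu^\eta$ | $I_{\eta'}$ | $\Phi_{\eta'}$ | $a_\mu^{\eta'}$ |
|---|---|---|---|---|---|---|
| factorized | | | 13.89 | | | 12.07 |
| flavor | −0.0097 | 0.82 | −0.12 | 0.0045 | 0.47 | 0.05 |
| mixed, $\ell$ | 0.1317 | 0.903 | 1.84 | 0.0937 | 0.533 | 1.22 |
| mixed, $\phi$ | −0.0179 | 0.96 | −0.27 | 0.0147 | 0.57 | 0.21 |
| continuum $C$ | 0.0428 | 1.10 | 0.73 | 0.0506 | 0.70 | 0.87 |
| power correction $D$ | −0.0044 | 0.97 | −0.07 | −0.0074 | 0.59 | −0.11 |

The sums are

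$$\begin{aligned}a_\mu^{\eta\text{-pole}}&=16.01(44)_{\rm norm}(44)_{\rm sv}(30)_{\rm dv}(10)_{\rm num}[70]_{\rm tot},\\ a_\mu^{\eta'\text{-pole}}&=14.31(33)_{\rm norm}(43)_{\rm sv}(32)_{\rm dv}(10)_{\rm num}[64]_{\rm tot},\end{aligned}\tag{13}$$

with errors added in quadrature. The first two errors use $\partial a_\mu/\partial\ln\Lambda_0^2\simeq5.2$ and $4.1$, and $\partial a_\mu/\partial\ln\Lambda_*^2\simeq8.4$ and $8.8$. The four parts of "dv", in the order listed above, are $(0.10,0.07,0.16,0.22)$ for the $\eta$ and $(0.05,0.11,0.14,0.26)$ for the $\eta'$.

The "dv" errors replace the asymptotic errors $0.54$ and $0.48$ of Ref. [3]. The threshold dependence is reduced by a factor of about three to five: $\partial a_\mu/\partial\ln s\simeq-0.4$ and $-0.2$, against $-1.1$ and $-1.2$ for $C_{s_{\rm m}}$ alone. The relative total errors fall from 5.9% and 5.3% to 4.4% and 4.5%.

The shift from Eq. (1) is not an artifact of our singly-virtual input. If we drop the mixed terms and $D_s$ and set $s_V=s_{\rm m}$, we obtain $14.9$ and $13.5$. These are close to Eq. (1), although they omit the effective pole and the meson-mass corrections of Ref. [3]. Restoring Eq. (3) then adds $1.1$ and $0.8$.

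Equation (13) agrees with the rational-approximant values $16.3(1.4)$ and $14.5(1.9)$ [6], with less than half their errors. For the $\eta$ it lies about two standard deviations above the lattice value $11.6(2.0)$ of Gérardin *et al.* [8].

As a further check we applied the same steps to the $\pi^0$, with $F_0=0.2754\,\text{GeV}^{-1}$, $1/\Lambda_0^2=1.73\,\text{GeV}^{-2}$, and $t_*F(t_*,0)=0.156\,\text{GeV}$. The result is about $63$. It agrees with the dispersive value $63.0^{+2.7}_{-2.1}$ [2,5] and with $62.3(2.3)$ from lattice QCD with the experimental normalization [26].

In summary, the BL limit at fixed virtuality requires a term that is absent from the reference representation of the η and η′ TFFs. This failure, and the properties of Eq. (7), are exact consequences of Eq. (3). The numbers in Eq. (13) also rest on one effective excited state per channel and on the interpolation (10), and their theory errors are estimates. Adding the dispersive $\pi^0$ value, and treating our theory and BaBar errors as fully correlated between η and η′, gives

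$$a_\mu^{\text{PS-poles}}=93.3^{+3.0}_{-2.4}\times10^{-11},\tag{14}$$

compared with $91.2^{+2.9}_{-2.4}\times10^{-11}$ [3]. The error of this sum is dominated by the $\pi^0$ and is not reduced. Carrying the shift into the full HLbL contribution will require repeating the short-distance matching. Since Eq. (7) accepts any singly-virtual input, it can be combined directly with the spectral functions of Ref. [4] or with the new BESIII η′ data [27], which we have not used here.
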